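\documentclass[11pt,reqno]{amsart}

\usepackage{tikz}
\usepackage[margin=3.3cm]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nil}{\mathfrak{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\La}{\Lambda}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\defn}[1]{\emph{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Real slices of the orthogonal groups]
{Real slices of the orthogonal groups through arc diagrams}
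\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandt, Bruce, Brysiewicz, Krone and Robeva showed that the degree of $\SO(n)$ is
$2^{n-1}$ times the number of certain families of non-intersecting lattice paths.
They conjectured that some real affine subspace of complementary dimension meets
$\SO(n)$ in this many real points. So far this has been known for $n\leq 4$.
We prove the conjecture for all $n$, and also for the orthogonal groups of all other
signatures. The proof degenerates the group into varieties of triangular complexes,
which we control by means of arc diagrams. It also identifies the number of path
families as the degree of the graph of inversion on unitriangular matrices.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
The degree of a complex affine variety is the number of points in which it meets a
general affine subspace of complementary dimension. If the variety and the subspace
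are defined over the real numbers, then the degree is only an upper bound for the
number of real intersection points, and it is usually hard to decide whether this
bound is attained. Questions of this kind have a long history in enumerative
geometry. Ronga, Tognoli and Vust \cite{RTV97} showed that all $3264$ conics tangent
to five given conics can be real, and Sottile \cite{Sot99} and Vakil \cite{Vak06}
obtained corresponding results for Schubert problems on Grassmannians.

We study this question for the special orthogonal group $\SO(n)$, regarded as a
subvariety of the space of $n\times n$ matrices. Brandt, Bruce, Brysiewicz, Krone
and Robeva \cite{BBBKR17} computed its degree from a formula of Kazarnovskii
\cite{Kaz87}. The answer is $2^{n-1}$ times a determinant of binomial coefficients,
and by the theorem of Gessel and Viennot \cite{GV85} this determinant counts
non-intersecting lattice paths. Brysiewicz and Gesmundo \cite{BG21} later extended
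the formula to Stiefel manifolds.

In \cite{BBBKR17} it is also conjectured that, for every $n$, all points of a suitable
slice of $\SO(n)$ are real. Such a slice is called a real witness set. The case $n=2$
is that of a line meeting a circle, and for $n=3$ real witness sets were found in
\cite{BBBKR17} by random sampling. The case $n=4$ was settled recently by Brysiewicz
and Gesmundo \cite{BG26}, who used a decomposition of the variety of special
orthogonal matrices with zero diagonal. To our knowledge, the conjecture has remained
open for every $n\geq 5$. One obstacle is that the real points of $\SO(n)$ form a
compact set. The usual Gr\"obner degenerations push the intersection points towards
infinity, where the group has no real points.

The aim of this paper is to prove the conjecture for all $n$. We first contract the
orthogonal group, in the sense of \.In\"on\"u and Wigner \cite{IW53}, to the group of
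triangular matrices with diagonal entries $\pm1$. The main point is that no degree
is lost at infinity in this contraction, provided that each matrix is recorded
together with its inverse. A second degeneration takes every component of the
contracted group to a reduced union of varieties of triangular complexes. For these
varieties we construct real slices one hyperplane at a time, by the method which
Sottile developed for Schubert varieties \cite{Sot99,Sot00}. The contraction does not
see the signature of the quadratic form, so the same proof covers the indefinite
orthogonal groups. It also explains the factor $2^{n-1}$ in the degree formula and
gives a geometric meaning to the number of path families.

Section~\ref{sec:definitions} fixes notation and states the results. In
Section~\ref{sec:diagrams} we describe triangular complexes by arc diagrams and prove
the dimension estimate on which both degenerations rely. Real slices of the varieties
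of triangular complexes are constructed in Section~\ref{sec:slices}. The contraction
is carried out in Section~\ref{sec:contraction}, and Section~\ref{sec:reality}
completes the proof of the conjecture.

\section{Definitions and main results}
\label{sec:definitions}
Let $Z$ be a closed subscheme of a complex affine space, and let
$\ell=(\ell_1,\dots,\ell_d)$ be a \defn{system}, by which we mean a tuple of
affine-linear functions. A \defn{simple solution} of $\ell$ on $Z$ is a common zero
$p\in Z$ of $\ell_1,\dots,\ell_d$ such that $Z$ is smooth of dimension $d$ at $p$ and
the differentials of the $\ell_i$ are linearly independent on the tangent space
$T_pZ$. Suppose that $Z$ is a variety of pure dimension $d$. Its \defn{degree}
$\deg Z$ is the degree of its projective closure. By B\'ezout's theorem in the form
\cite[Example~12.3.1]{Ful98}, a linear section of $Z$ has at most $\deg Z$
irreducible components. Hence a system with $\deg Z$ simple solutions has no further
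zeros on $Z$, and in this case the solutions form a \defn{witness set}. A witness set
is \defn{real} if the system and all of the solutions are real.

Throughout, $n$ is a positive integer, $[n]\coloneqq\{1,\dots,n\}$ and
$N\coloneqq\binom n2$. For a matrix $J=\diag(\eta_1,\dots,\eta_n)$ with
$\eta_i\in\{1,-1\}$ we set
\[
\Or(J)\coloneqq\{Q\in\C^{n\times n}:Q^{\top}JQ=J\}.
\]
This variety has two irreducible components, each of dimension $N$, and $\SO(J)$ is
the one on which $\det Q=1$. If $J$ has signature $(a,b)$, then its real points form
the group $\Or(a,b)$. For the identity matrix $J$ we write $\Or(n)$ and $\SO(n)$.
Both components have the same degree, which does not depend on $J$. The formula of
\cite{BBBKR17} is
\begin{equation}\label{eq:degree}
\deg\SO(n)=2^{n-1}P_n,\qquad\text{where}\quad
P_n\coloneqq\det_{1\leq i,j\leq\lfloor n/2\rfloor}\binom{2n-2i-2j}{n-2i}.
\end{equation}
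Here $P_n$ is the number of families of non-intersecting lattice paths with steps
$(1,0)$ and $(0,1)$ that connect $(2i-n,0)$ to $(0,n-2i)$ for
$1\leq i\leq\lfloor n/2\rfloor$. For $n=2,\dots,6$ its values are $1,2,5,24,149$.
Our main result is the following.

\begin{thm}\label{thm:real}
For every $n$ and every $J$, the varieties $\Or(J)$ and $\SO(J)$ have real witness
sets. In particular, there is a real affine subspace of codimension $\binom n2$ that
meets $\SO(n)$ transversally in $2^{n-1}P_n$ real rotation matrices.
\end{thm}

The last assertion is the conjecture of Brandt, Bruce, Brysiewicz, Krone and Robeva.
To state our second result, let $B$ be the group of invertible upper triangular
$n\times n$ matrices and $U\subset B$ the subgroup of unitriangular ones. Put
$\cV\coloneqq\C^{n\times n}\times\C^{n\times n}$ and consider the
\defn{graph of inversion}
\[
\cU\coloneqq\{(u,u^{-1}):u\in U\}\subset\cV.
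\]

\begin{thm}\label{thm:degree}
We have $\deg\Or(J)=2^{n}\deg\cU$. Consequently, $\deg\cU=P_n$.
\end{thm}

Formula \eqref{eq:degree} is used only to express the two theorems in terms of $P_n$.

We close this section by recalling two standard tools. Let $Z_s$, for
$s\in\C\setminus\{0\}$, be the images of a fixed projective variety under injective
linear maps whose entries are Laurent polynomials in $s$. The closure of this family
is flat over $\C$, and its fibre $Z_0$ is called the \defn{flat limit}. The scheme
$Z_0$ has the same Hilbert polynomial as the $Z_s$, and so the same dimension and
degree \cite[III.9.8 and III.9.9]{Har77}. Its degree is the sum of the degrees of its
components of top dimension, counted with multiplicity. Its points are the limits of
convergent sequences $p_m\in Z_{s_m}$ with $s_m\to0$. If a homogeneous polynomial with
coefficients in $\C[s]$ vanishes on $Z_s$ for all $s\neq0$, then its value at $s=0$
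lies in the ideal of $Z_0$.

\begin{lem}\label{lem:persist}
Consider a flat family of closed subschemes $Z_s$ of an affine space, parametrised by
$s\in\C$ and defined over $\R$. Let $p$ be a real simple solution of a real system
$\ell$ on $Z_0$. If $s$ is real and close to $0$, then every real system close to
$\ell$ has a real simple solution on $Z_s$ close to $p$.
\end{lem}

\begin{proof}
The family is flat and its fibre is smooth at $p$, so the family is smooth at $p$.
By the implicit function theorem the perturbed system has exactly one solution in a
small ball around $p$, and this solution is simple. Its complex conjugate is a
solution in the same ball, so it is real.
\end{proof}

\section{Triangular complexes and arc diagrams}
\label{sec:diagrams}
Let $\nil$ be the space of strictly upper triangular $n\times n$ matrices. We write
$x_{ij}$ and $y_{ij}$ for the entries of a pair of matrices $(X,Y)$. A
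\defn{triangular complex} is a pair $(X,Y)\in\nil\times\nil$ with $XY=YX=0$, and
$\cC\subset\nil\times\nil$ denotes the scheme defined by these equations. Without the
triangularity these are the circular complexes of Strickland \cite{Str82}. The
connected group $B\times B$ acts on $\cV$, on $\nil\times\nil$ and on $\cC$ by
\begin{equation}\label{eq:action}
(g,h)\cdot(X,Y)\coloneqq(gXh^{-1},hYg^{-1}).
\end{equation}
An \defn{orbit} always means a $(B\times B)$-orbit in $\cC$. For a non-empty interval
$I\subseteq[n]$ and a matrix $X$, we let $X_I$ be the submatrix with rows and columns
in $I$. On upper triangular matrices the map $X\mapsto X_I$ is multiplicative.

\subsection{Arc diagrams}
Attach two \defn{slots} $e_i$ and $f_i$ to each vertex $i\in[n]$. For $i<j$, the
\defn{upper arc} $(i,j)$ occupies the slots $e_i$ and $f_j$, while the
\defn{lower arc} $(i,j)$ occupies $f_i$ and $e_j$. An \defn{arc diagram} is a set $A$
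of upper and lower arcs in which no slot is occupied twice. The remaining slots are
\defn{free}. Each arc uses one slot of either kind, so there are equally many free
$e$-slots and free $f$-slots, and we call this number $b(A)$. The diagram $A_I$ on an
interval $I$ consists of the arcs of $A$ with both ends in $I$.

Reading a diagram from left to right, the numbers $b(A_{[m]})$ are the heights of a
lattice path with up, level and down steps, as in the encoding of permutations by
Foata and Zeilberger \cite{FZ90}. An example is shown in Figure~\ref{fig:diagram}.
Both lemmas of this section are proved by following this path step by step.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.95,baseline=(current bounding box.center)]
\draw[lightgray] (0.5,0)--(5.6,0);
\foreach \i in {1,...,5}{\filldraw (\i,0) circle (2pt);
\node at (\i,-0.85) {$\i$};}
\draw[very thick] (1,0) to[out=70,in=110] (3,0);
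\draw[very thick] (3,0) to[out=70,in=110] (5,0);
\draw[very thick] (1,0) to[out=-70,in=-110] (2,0);
\draw[very thick] (4,0) to[out=-70,in=-110] (5,0);
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[scale=.65,baseline=(current bounding box.center)]
\draw[help lines,lightgray] (-.4,-.4) grid (5.4,2.4);
\draw[very thick] (0,0)--(1,1)--(2,1)--(3,1)--(4,2)--(5,1);
\foreach \x/\y in {0/0,1/1,2/1,3/1,4/2,5/1}{\filldraw (\x,\y) circle (3pt);}
\end{tikzpicture}
\caption{An arc diagram with free slots $f_2$ and $e_4$ (left) and its lattice path
(right). By Lemma~\ref{lem:orbits}, its orbit has dimension $1+2+2+5=10$.}
\label{fig:diagram}
\end{figure}

To an arc diagram $A$ we associate the pair $p_A=(X,Y)$ in which $x_{ij}=1$ for the
upper arcs $(i,j)$, $y_{ij}=1$ for the lower arcs $(i,j)$, and all other entries are
zero. The condition on the slots gives $XY=YX=0$. Let $\cO_A$ be the orbit of $p_A$.
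It is defined over $\R$, and its closure is a cone because diagonal matrices rescale
the non-zero entries of $p_A$ independently. The first assertion of the next lemma is
a variant of the normal forms of Barannikov \cite{Bar94} and Melnikov \cite{Mel00}.

\begin{lem}\label{lem:orbits}
Every orbit is of the form $\cO_A$, so there are finitely many orbits.
For $n\geq2$, let $A'=A_{[n-1]}$, and number the free $e$-slots and the free
$f$-slots of $A'$ separately from left to right. Let $\alpha$ be the number of the
$e$-slot used by the upper arc of $A$ ending at $n$, and $\alpha'$ that of the
$f$-slot used by the lower arc ending at $n$, either being $0$ if there is no such
arc. Then
\begin{equation}\label{eq:increment}
\dim\cO_A=\dim\cO_{A'}+n-1-b(A')+\alpha+\alpha'.
\end{equation}
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Write a triangular complex as
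\[
X=\begin{pmatrix}X'&v\\0&0\end{pmatrix},\qquad
Y=\begin{pmatrix}Y'&v'\\0&0\end{pmatrix}.
\]
We may assume that $(X',Y')=p_{A'}$ for a diagram $A'$ on $[n-1]$. The remaining
equations are $Y'v=0$ and $X'v'=0$. The image of $X'$ is spanned by the unit vectors
at the starting points of the upper arcs of $A'$. The kernel of $Y'$ is spanned by
these together with the unit vectors at the free $e$-slots. Let $\alpha(v)$ be the
number of the last free $e$-slot at which $v$ has a non-zero coordinate, or $0$ if
there is none. Define $\alpha'(v')$ in the same way from the free $f$-slots.

The elements of $B\times B$ that preserve $(X',Y')$ act by
\[
v\mapsto c\,(g'v-X'w),\qquad v'\mapsto c'(h'v'-Y'w'),
\]
where $c,c'$ are arbitrary non-zero scalars, $w,w'$ are arbitrary vectors, and
$(g',h')$ stabilises $p_{A'}$. Since $g'$ preserves $\ker Y'$, the image of $X'$ and
the standard flag, the number $\alpha(v)$ is invariant. The same holds for
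$\alpha'(v')$. On the other hand, we may let $g'$ be any invertible triangular
transformation of the coordinates at the free $e$-slots, extended by the identity,
and choose $h'$ likewise and independently for the free $f$-slots. Therefore all
pairs $(v,v')$ with given values $(\alpha,\alpha')$ are equivalent. Among them is one
in which each of $v,v'$ is zero or a unit vector at a free slot, and this gives a
point $p_A$. These pairs form the fibre of the equivariant map
$\cO_A\to\cO_{A'}$ over $p_{A'}$. It has dimension $\rk X'+\alpha+\rk Y'+\alpha'$,
and $\rk X'+\rk Y'=n-1-b(A')$.
\end{proof}

\subsection{Complexes of small rank}
Let $\La\subset\nil\times\nil$ be the scheme whose ideal is generated by the entries
of $XY$ and $YX$ and, for all intervals $I\subseteq[n]$, by
\begin{itemize}
\item the $k\times k$ minors of $X_I$ with $2k\geq\abs I$, and
\item the $k\times k$ minors of $Y_I$ with $2k>\abs I$.
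\end{itemize}
This ideal is homogeneous and stable under $B\times B$. Thus every irreducible
component of $\La$ is the closure of an orbit.

For example, if $n=4$, then the ideal is generated by $x_{12},x_{23},x_{34}$ and
\[
x_{13}x_{24},\quad x_{24}y_{12},\quad y_{12}y_{23},\quad y_{23}y_{34},\quad
y_{34}x_{13}.
\]
So $\La$ is the union of five coordinate subspaces of dimension $6$, in agreement
with $P_4=5$ and $N=6$.

\begin{lem}\label{lem:dimension}
We have $\dim\La\leq N$.
\end{lem}

\begin{proof}
If $p_A=(X,Y)$ lies in $\La$, then $b(A_I)=\abs I-\rk X_I-\rk Y_I\geq1$ for every
interval $I$. Call a diagram with this property \defn{admissible}. Restrictions of
admissible diagrams to intervals are admissible.

Cut $[n]$ between $m$ and $m+1$ whenever no arc $(i,j)$ satisfies $i\leq m<j$. We call
the resulting intervals \defn{blocks} and denote their number by $\kappa(A)$. No arc
leaves a block, so in an admissible diagram every block contains a free $e$-slot and
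a free $f$-slot. In particular, $\kappa(A)\leq b(A)\leq\binom{b(A)+1}2$, and it
suffices to prove that
\begin{equation}\label{eq:potential}
\dim\cO_A\leq\binom n2-\binom{b(A)+1}2+\kappa(A)
\end{equation}
for all admissible $A$.

For $n=1$ both sides vanish. For $n\geq2$ we keep the notation of
Lemma~\ref{lem:orbits} and write $b=b(A')$ and $\kappa=\kappa(A')$. If some arc ends
at $n$, suppose that a longest such arc starts in the $j$-th block of $A'$, counted
from the right. It then passes over at least $j-1$ free slots of either kind, so the
number of its starting slot is at most $b-(j-1)$. Also, $\kappa(A)=\kappa-(j-1)$.
There are three possibilities for the last step of the lattice path.
\begin{itemize}
\item No arc ends at $n$. Then $b(A)=b+1$, $\kappa(A)=\kappa+1$ and
$\alpha=\alpha'=0$. On passing from $A'$ to $A$, the right-hand side of
\eqref{eq:potential} increases by $n-1-b$.
\item One arc ends at $n$. Then $b(A)=b$ and $\alpha+\alpha'\leq b-(j-1)$. The
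right-hand side increases by $n-1-(j-1)$.
\item Two arcs end at $n$. Then $b(A)=b-1$ and $\alpha+\alpha'\leq2b-(j-1)$. The
right-hand side increases by $n-1+b-(j-1)$.
\end{itemize}
In each case \eqref{eq:increment} shows that the left-hand side increases by at most
the same amount.
\end{proof}

\section{Real slices of orbit closures}
\label{sec:slices}
In this section we find a single real system that gives real witness sets for all
orbit closures of a given dimension. There are three steps.
\begin{itemize}
\item The tangent space of $\cC$ at a point $p_A$ is spanned by lines contained in
$\cC$, with at most one line for each non-zero torus weight
(Lemma~\ref{lem:weights}).
\item It follows that $\La$ is generically reduced (Corollary~\ref{cor:reduced}), and
that suitable coordinate hyperplanes cut orbit closures with multiplicity one
(Lemma~\ref{lem:divisor}).
\item Multiplicity one allows us to add the equations of the system one at a time
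without losing real solutions (Lemma~\ref{lem:slices}).
\end{itemize}

\subsection{Weights in the tangent space}
Fix an arc diagram $A$ and put $p=p_A$. A pair of invertible diagonal matrices
assigns a non-zero scalar to each slot. Under \eqref{eq:action} it multiplies
$x_{ij}$ by the ratio of the scalars at $e_i$ and $f_j$, and $y_{ij}$ by the ratio of
those at $f_i$ and $e_j$. Partition the slots into \defn{classes}: the two slots of
an arc form a class, and each free slot forms a class by itself. The pairs of
diagonal matrices fixing $p$ are those which are constant on the classes. They form a
torus $S_p$ whose character lattice has a basis $(\varepsilon_\rho)$ indexed by the
classes $\rho$.

Each coordinate of $\nil\times\nil$ has an $S_p$-weight of the form
$\varepsilon_\rho-\varepsilon_\sigma$. For $i<j$, the slots $e_i$ and $f_j$ lie in
the same class only if $(i,j)$ is an upper arc, and $f_i$ and $e_j$ do so only if
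$(i,j)$ is a lower arc. So the coordinates of weight zero are exactly those which are
non-zero at $p$.

\begin{lem}\label{lem:weights}
The weight zero subspace of $\nil\times\nil$ is contained in $T_p\cO_A$. Every weight
space of non-zero weight in the Zariski tangent space $T_p\cC$ has dimension at most
one. If $q=(X',Y')$ lies in such a weight space, then each of $X'$ and $Y'$ has at
most one non-zero entry, and the line $p+\C q$ is contained in $\cC$.
\end{lem}

\begin{proof}
The first claim holds because diagonal matrices rescale the non-zero entries of $p$
independently. Write $p=(X,Y)$, and let $q=(X',Y')\in T_p\cC$ have weight
$\varepsilon_\rho-\varepsilon_\sigma$ with $\rho\neq\sigma$. A class contains at most
one slot of either kind. Hence the only entries of $q$ that can be non-zero are
$x'_{ij}$ with $e_i\in\rho$ and $f_j\in\sigma$, and $y'_{kl}$ with $f_k\in\rho$ and
$e_l\in\sigma$. Since $\rho$ and $\sigma$ are disjoint, we have $j\neq k$ and
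$l\neq i$ whenever both entries exist. Thus $X'Y'=Y'X'=0$. Together with the tangent
equations
\[
XY'+X'Y=0\qquad\text{and}\qquad YX'+Y'X=0,
\]
this shows that $p+\C q\subseteq\cC$.

It remains to bound the dimension when both entries exist. Then $\rho=\{e_i,f_k\}$
comes from an arc. If this is the upper arc $(i,k)$, then the $(i,l)$ entry of the
first tangent equation reads $y'_{kl}+x'_{ij}y_{jl}=0$. If it is the lower arc
$(k,i)$, then the $(k,j)$ entry of the second reads $x'_{ij}+y'_{kl}x_{lj}=0$. In
both cases the two entries satisfy a non-trivial linear relation.
\end{proof}

\subsection{Multiplicities}

\begin{cor}\label{cor:reduced}
If $\ov\cO$ is an irreducible component of $\La$, where $\cO$ is an orbit, then the
scheme $\La$ is smooth at every point of $\cO$.
\end{cor}

\begin{proof}
Let $\cO=\cO_A$ and $p=p_A$. By equivariance it is enough to show that
$T_p\La=T_p\cO$. No other component of $\La$ contains $p$, so near $p$ the underlying
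set of $\La$ is $\cO$. The space $T_p\La\subseteq T_p\cC$ is spanned by weight vectors
$q$ of $S_p$, and those of weight zero lie in $T_p\cO$. Suppose that $q$ has non-zero
weight. By Lemma~\ref{lem:weights}, the line $p+\C q$ lies in $\cC$, and along it at
most one entry of each of the two matrices varies. Every minor in the definition of
$\La$ is therefore an affine-linear function on this line. It vanishes at $p$ together
with its derivative, and so it vanishes identically. Hence the line lies in $\La$,
which gives $q\in T_p\cO$.
\end{proof}

List the coordinates $x_{ij}$ and $y_{ij}$ of $\nil\times\nil$ as $z_1,\dots,z_{2N}$
in such a way that $j-i$ weakly increases. The \defn{leading coordinate} of a non-zero
orbit is the first one that does not vanish identically on it.

\begin{lem}\label{lem:divisor}
Let $\cO$ be an orbit of dimension $d\geq1$ with leading coordinate $z$. Then
$\ov\cO\cap\{z=0\}$ is the union of the closures of distinct orbits
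$\cO_1,\dots,\cO_m$ of dimension $d-1$. At each point of these orbits, $\ov\cO$ is
smooth and meets the hyperplane $\{z=0\}$ transversally. Moreover,
\[
\deg\ov\cO=\deg\ov{\cO_1}+\dots+\deg\ov{\cO_m}.
\]
\end{lem}

\begin{proof}
An element of $B\times B$ takes $x_{ij}$ to a non-zero multiple of $x_{ij}$ plus a
linear combination of coordinates $x_{kl}$ with $l-k<j-i$, and similarly for $y_{ij}$.
On $\ov\cO$ it therefore multiplies $z$ by a non-zero scalar. So $z$ vanishes nowhere
on $\cO$, and $\ov\cO\cap\{z=0\}$ is stable under $B\times B$. This set contains $0$
and has pure dimension $d-1$, which proves the first claim.

Let $p=p_A$ be a point of $\cO_i$, and choose an $S_p$-stable complement $W$ of
$T_p\cO_i$ in $\nil\times\nil$. Let $\Gamma$ be the scheme-theoretic intersection of
$\ov\cO$ with $p+W$. The action map $(B\times B)\times(p+W)\to\nil\times\nil$ is
smooth at $(1,p)$, and the preimage of $\ov\cO$ is $(B\times B)\times\Gamma$. Hence,
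near $p$, the scheme $\Gamma$ is reduced of pure dimension one, and $\ov\cO$ is smooth
at $p$ if $\Gamma$ is.

Let $\Gamma_1$ be an irreducible component of $\Gamma$ through $p$. It is stable
under the connected group $S_p$. Near $p$ the set $\ov\cO\cap\{z=0\}$ coincides with
$\cO_i$, and $p$ is an isolated point of $\cO_i\cap(p+W)$. So there is a point
$p+q\in\Gamma_1$ with $z(q)\neq0$. The weight $\chi$ of $z$ is non-zero, because
$z(p)=0$. It follows that $p+S_pq$ is a dense subset of the curve $\Gamma_1$. As
$S_pq$ has dimension one, all weights occurring in $q$ are rational multiples of
$\chi$. Being of the form $\varepsilon_\rho-\varepsilon_\sigma$, they lie in
$\{0,\chi,-\chi\}$. If $0$ or $-\chi$ occurred, then some $S_p$-invariant monomial of
degree one or two would be non-zero at $q$. This is impossible, since $0$ lies in the
closure of $S_pq$. Thus $q$ has weight $\chi$, and $\Gamma_1$ is the line $p+\C q$.

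This line lies in $\cC$, so by Lemma~\ref{lem:weights} it is determined by $\chi$.
Consequently, near $p$ the scheme $\Gamma$ is a single reduced line, on which $z$ is
not constant. This proves the second claim at $p$, and by equivariance on all of
$\cO_i$. Finally, $\ov\cO$ is a cone and $\{z=0\}$ passes through its vertex, so the
formula for the degree follows from B\'ezout's theorem.
\end{proof}

\subsection{Construction of the slices}
We can now run the induction of Sottile \cite{Sot99,Sot00}.

\begin{lem}\label{lem:slices}
For every $d\geq0$ there is a real system $(\ell_1,\dots,\ell_d)$ on $\nil\times\nil$
that has $\deg\ov\cO$ real simple solutions in $\cO$, for every orbit $\cO$ of
dimension $d$.
\end{lem}

\begin{proof}
The only orbit of dimension $0$ is the origin, for which the empty system works. Let
$d\geq1$ and let $(\ell_1,\dots,\ell_{d-1})$ be a system for the orbits of dimension
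$d-1$. Consider an orbit $\cO$ of dimension $d$ with leading coordinate $z_a$. By
Lemma~\ref{lem:divisor}, the system $(\ell_1,\dots,\ell_{d-1},z_a)$ has $\deg\ov\cO$
real simple solutions on $\ov\cO$. Now set
\[
\ell_d\coloneqq\delta z_1+\delta^2z_2+\dots+\delta^{2N}z_{2N}.
\]
On $\ov\cO$ we have $\delta^{-a}\ell_d=z_a+\delta z_{a+1}+\cdots$. We apply
Lemma~\ref{lem:persist} to the constant family $\ov\cO$ and find that, for small
$\delta>0$, the system $(\ell_1,\dots,\ell_d)$ has $\deg\ov\cO$ real simple solutions
on $\ov\cO$. Since there are finitely many orbits, one value of $\delta$ serves for
all of them.

A general system of $d$ functions has no zero on a variety of dimension less than
$d$. After a further small real perturbation, the system therefore has no zero on any
of the sets $\ov\cO\setminus\cO$, while the real simple solutions persist.
\end{proof}

\section{Proof of the degree formula}
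\label{sec:contraction}
We embed $\cV$ in the projective space with homogeneous coordinates $(t:X:Y)$, so
that $t=0$ is the hyperplane at infinity.

\subsection{The contraction}
For $s\neq0$ put $\tau=\diag(s,s^2,\dots,s^n)$ and define
\[
G_s\coloneqq\tau\,\Or(J)\,\tau^{-1}\qquad\text{and}\qquad
K_s\coloneqq\{(g,g^{-1}):g\in G_s\}\subset\cV.
\]
Since $Q^{-1}=JQ^\top J$ on $\Or(J)$, the variety $K_s$ is the image of $\Or(J)$
under the injective linear map
\begin{equation}\label{eq:embedding}
Q\mapsto(\tau Q\tau^{-1},\tau JQ^\top J\tau^{-1}),
\end{equation}
which is real if $s$ is real. The image of $\C^{n\times n}$ under this map is given by
\begin{equation}\label{eq:linear}
x_{ji}=\eta_i\eta_js^{2(j-i)}y_{ij}\quad\text{and}\quad
y_{ji}=\eta_i\eta_js^{2(j-i)}x_{ij}\qquad\text{for }i\leq j.
\end{equation}
Because $Q^\top JQ$ is symmetric, $K_s$ is cut out by \eqref{eq:linear} together with
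\begin{equation}\label{eq:quadratic}
(YX)_{ij}=\delta_{ij}\qquad\text{for }i\leq j.
\end{equation}
Let $\ov K_0$ be the flat limit of the projective closures of the $K_s$. For each of
the $2^n$ diagonal matrices $D$ with diagonal entries $\pm1$, set
\[
\cU_D\coloneqq\{(g,g^{-1}):g\in DU\}.
\]
This is the image of $\cU$ under the linear automorphism $(X,Y)\mapsto(DX,YD)$, so it
has the same degree as $\cU$.

\begin{lem}\label{lem:affine}
The scheme $\ov K_0\cap\cV$ is the reduced, disjoint union of the varieties $\cU_D$.
For every $u\in U$ there are matrices $g_s\in G_s$ that tend to $u$ as $s\to0$.
\end{lem}

\begin{proof}
Consider the family defined by \eqref{eq:linear} and \eqref{eq:quadratic} for all
$s\in\C$. At $s=0$ these equations say that $X$ and $Y$ are mutually inverse upper
triangular matrices with the same diagonal. So the points of this fibre are those of
the $\cU_D$.

Use \eqref{eq:linear} to eliminate the entries below the diagonal and the $y_{ii}$.
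At $s=0$, the equation \eqref{eq:quadratic} with $i=j$ is $x_{ii}^2=1$. For $i<j$, its
left-hand side is $y_{ij}x_{jj}$ plus terms that involve only entries of $X$ and the
$y_{ik}$ with $i<k<j$. If we order the pairs $(i,j)$ by $j-i$, then the Jacobian
matrix with respect to the $x_{ii}$ and the $y_{ij}$ is triangular, with diagonal
entries $\pm2$ and $\pm1$. Hence the family is smooth over $\C$ along its fibre at
$s=0$. This fibre is thus reduced and equal to $\ov K_0\cap\cV$, and a local section
of the family passes through each of its points.
\end{proof}

\subsection{The part at infinity}
Let $\Omega\subset\cV$ be the closed cone consisting of $0$ and all $(X,Y)$ with
$(0:X:Y)\in\ov K_0$. For an interval $I$ of even length $2k$, let $\Delta_I(X)$ be the
minor of $X$ whose rows are the first $k$ and whose columns are the last $k$ elements
of $I$. We observe that, for $X\in\nil$,
\begin{equation}\label{eq:corner}
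\rk X_I\geq k\quad\Longleftrightarrow\quad
\Delta_I(uXv^{-1})\neq0\text{ for some }u,v\in U.
\end{equation}
Indeed, $(uXv^{-1})_I=u_IX_Iv_I^{-1}$, and the first $k$ rows of $u_I$, as well as the
last $k$ columns of $v_I^{-1}$, can be chosen to span a general $k$-dimensional
subspace.

\begin{lem}\label{lem:infinity}
The cone $\Omega$ is contained in $\cC$ and is stable under $U\times U$. For
$(X,Y)\in\Omega$ and every interval $I$ we have
\[
\rk X_I\leq\abs I/2\qquad\text{and}\qquad\rk Y_I\leq\abs I/2.
\]
If $\abs I$ is even, then $\Delta_I(X)^2=\Delta_I(Y)^2$.
\end{lem}

\begin{proof}
On the closure of $K_s$, both $XY$ and $YX$ are $t^2$ times the identity matrix. So
$XY=YX=0$ on $\Omega$. By \eqref{eq:linear}, the matrices $X$ and $Y$ are upper
triangular with the same diagonal, and $XY=0$ forces this diagonal to vanish. Thus
$\Omega\subseteq\cC$. The variety $K_s$ is stable under $G_s\times G_s$, acting as in
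\eqref{eq:action}. Passing to the limit with the help of Lemma~\ref{lem:affine} shows
that $\Omega$ is stable under $U\times U$.

Next, let $I=\{c-k+1,\dots,c+k\}$. Split the matrices of a point $(X,Y)\in K_s$ as
\[
X=\begin{pmatrix}X_1&X_2\\X_3&X_4\end{pmatrix},\qquad
Y=\begin{pmatrix}Y_1&Y_2\\Y_3&Y_4\end{pmatrix},
\]
where $X_1$ and $Y_1$ have size $c\times c$. Then $X_2Y_3=1-X_1Y_1$ and
$Y_2X_3=1-Y_1X_1$, so $X_2Y_3$ and $Y_2X_3$ have the same characteristic polynomial.
We compare the sums of their principal $k\times k$ minors. By the Cauchy--Binet
formula and \eqref{eq:linear},
\[
\sum_{R,R'}\Big(\prod_{i\in R\cup R'}\eta_i\Big)\,s^{2(\Sigma R'-\Sigma R)}
\big((\det X_{R,R'})^2-(\det Y_{R,R'})^2\big)=0.
\]
Here $R\subseteq[c]$ and $R'\subseteq[n]\setminus[c]$ run over the sets of rows and
columns of size $k$, and $\Sigma R$ is the sum of the elements of $R$. We have
$\Sigma R'-\Sigma R\geq k^2$, with equality only if $R$ and $R'$ are the two halves of
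$I$. The identity is homogeneous in $(X,Y)$. Dividing it by $s^{2k^2}$ and setting
$s=0$, we obtain $\Delta_I(X)^2=\Delta_I(Y)^2$ on $\Omega$. As $\Omega$ is stable under
$U\times U$, it follows from \eqref{eq:corner} that on $\Omega$
\begin{equation}\label{eq:threshold}
\rk X_I\geq k\quad\Longleftrightarrow\quad\rk Y_I\geq k
\qquad\text{whenever }\abs I=2k.
\end{equation}

Finally, suppose that $(X,Y)\in\Omega$ and that $I=\{a,\dots,a'\}$ is a shortest
interval with $\rk X_I>\abs I/2$. Put $I^-=I\setminus\{a'\}$ and
$I^+=I\setminus\{a\}$. The first column and the last row of $X_I$ vanish, so passing
to $I^-$ or to $I^+$ lowers the rank by at most one. The minimality of $I$ then
forces $\abs I$ to be odd, say $\abs I=2k+1$ with $k\geq1$. We have
$\rk X_{I^-}\geq k$ and $\rk X_{I^+}\geq k$, and so $\rk Y_{I^+}\geq k$ by
\eqref{eq:threshold}. Delete the zero first column of $X_{I^-}$ and the zero last row
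of $Y_{I^+}$. The product of the two resulting matrices is a submatrix of $XY$, so it
vanishes. Since the inner dimension of this product is $2k-1$, the two ranks add up
to at most $2k-1$, which is a contradiction. The bound for $Y$ follows in the same way
from $YX=0$.
\end{proof}

\begin{cor}\label{cor:infinity}
We have $\dim\Omega\leq N$.
\end{cor}

\begin{proof}
Let $\Omega'$ be the cone over the flat limit, as $r\to0$, of the projectivisations
of the cones $\{(rX,Y):(X,Y)\in\Omega\}$. Then $\dim\Omega'=\dim\Omega$. The set
$\Omega'$ is again contained in $\cC$, is stable under $U\times U$ and satisfies the
rank bounds of Lemma~\ref{lem:infinity}. For $\abs I=2k$, the rescaled cones satisfy
$\Delta_I(X)^2=r^{2k}\Delta_I(Y)^2$, so that $\Delta_I(X)=0$ on $\Omega'$. By
\eqref{eq:corner}, we have $\rk X_I<\abs I/2$ on $\Omega'$ for all intervals of even
length. For intervals of odd length this strict inequality holds automatically. Hence
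$\Omega'$ is a subset of $\La$, and Lemma~\ref{lem:dimension} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The scheme $\ov K_0$ has dimension $N$ and degree $\deg\Or(J)$. By
Corollary~\ref{cor:infinity}, its part at infinity has dimension at most $N-1$. By
Lemma~\ref{lem:affine}, its components of dimension $N$ are therefore the closures of
the $2^n$ varieties $\cU_D$, each with multiplicity one. This gives
$\deg\Or(J)=2^n\deg\cU$, and $\deg\cU=P_n$ follows from \eqref{eq:degree}.
\end{proof}

\section{Proof of the existence of real witness sets}
\label{sec:reality}
It remains to transport the slice of Lemma~\ref{lem:slices} back to the orthogonal
group. The same system has to work on all $2^n$ components of the contracted group.
This is possible because all of them degenerate into the same scheme $\La$.

\begin{lem}\label{lem:components}
There is a real system of $N$ functions on $\cV$ that has $\deg\cU$ real simple
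solutions on $\cU_D$ for every $D$.
\end{lem}

\begin{proof}
For $r\neq0$ let $\cU_{D,r}$ be the image of $\cU_D$ under the linear map
\begin{equation}\label{eq:scaling}
(X,Y)\mapsto(r^{n+1}X,r^nY),
\end{equation}
and let $Z_D$ be the flat limit of the projective closures as $r\to0$. We claim that
$Z_D$ is a closed subscheme of the projective closure of the cone $\La$, which is
defined by the same equations as $\La$.

On $\cU_{D,r}$ the matrices $X$ and $Y$ are upper triangular, and in homogeneous
coordinates
\[
x_{ii}=\pm r^{n+1}t,\qquad y_{ii}=\pm r^nt,\qquad
(XY)_{ij}=(YX)_{ij}=\delta_{ij}r^{2n+1}t^2.
\]
For $g\in DU$ and an interval $I$ of length $m$, we have $(g^{-1})_I=(g_I)^{-1}$ and
$\det g_I=\pm1$. By Jacobi's theorem on the minors of an inverse matrix, every
$k\times k$ minor of one of the matrices $g_I$ and $g_I^{-1}$ is, up to sign, an
$(m-k)\times(m-k)$ minor of the other. Writing $M_k$ and $M_{m-k}$ for such a pair of
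minors, we obtain for $m\leq2k\leq2m$ the equations
\begin{align*}
M_k(X_I)&=\pm r^{\,n(2k-m)+k}\,t^{2k-m}M_{m-k}(Y_I),\\
M_k(Y_I)&=\pm r^{\,n(2k-m)-(m-k)}\,t^{2k-m}M_{m-k}(X_I)
\end{align*}
on $\cU_{D,r}$. The first exponent of $r$ is positive for $2k\geq m$. The second is
positive for $2k>m$, because $m-k<n$. Setting $r=0$ in all these equations proves the
claim.

The scheme $Z_D$ has dimension $N$ and degree $\deg\cU$. By
Lemma~\ref{lem:dimension}, each of its components of dimension $N$ is the projective
closure of a component $\ov\cO$ of $\La$, where $\cO$ is an orbit of dimension $N$. By
Corollary~\ref{cor:reduced}, the scheme $\La$ is smooth along $\cO$. Hence $Z_D$
coincides with $\La$ near $\cO$ and is smooth there. In particular, these components
have multiplicity one, and their degrees add up to $\deg\cU$.

Take the system of Lemma~\ref{lem:slices} with $d=N$, and regard it as a system on
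$\cV$ that depends only on the entries above the diagonal. It has $\deg\cU$ real
simple solutions on each $Z_D\cap\cV$. By Lemma~\ref{lem:persist}, for sufficiently
small $r>0$ it has $\deg\cU$ real simple solutions on each of the finitely many
varieties $\cU_{D,r}$. Its composition with \eqref{eq:scaling} is the required system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
By Lemmas~\ref{lem:affine} and~\ref{lem:components}, there is a real system of $N$
functions with $2^n\deg\cU$ real simple solutions on $\ov K_0\cap\cV$. By
Lemma~\ref{lem:persist}, it has this many real simple solutions on $K_s$ for
sufficiently small $s>0$. Composing it with the real linear map \eqref{eq:embedding},
we obtain a real system on $\C^{n\times n}$ with $2^n\deg\cU$ real simple solutions on
$\Or(J)$. By Theorem~\ref{thm:degree} this number is $\deg\Or(J)$, so the solutions
form a real witness set. Neither component of $\Or(J)$ can contain more simple
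solutions than its degree. Hence exactly half of the solutions lie on $\SO(J)$, and
these form a real witness set for $\SO(J)$. For $\SO(n)$ their number is $2^{n-1}P_n$
by \eqref{eq:degree}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar94}
S.~A. Barannikov, \emph{The framed Morse complex and its invariants},
Adv. Soviet Math. \textbf{21} (1994), 93--115.

\bibitem{BBBKR17}
M.~Brandt, J.~Bruce, T.~Brysiewicz, R.~Krone and E.~Robeva,
\emph{The degree of $\SO(n,\C)$}, Combinatorial Algebraic Geometry,
Fields Inst. Commun., vol.~80, Springer, New York, 2017, pp.~229--246.

\bibitem{BG21}
T.~Brysiewicz and F.~Gesmundo, \emph{The degree of Stiefel manifolds},
Enumer. Comb. Appl. \textbf{1} (2021), no.~3, Paper No.~S2R20.

\bibitem{BG26}
T.~Brysiewicz and F.~Gesmundo, \emph{Marvelous slices of orthogonal matrices},
preprint (2026), arXiv:2602.02668.

\bibitem{FZ90}
D.~Foata and D.~Zeilberger,
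\emph{Denert's permutation statistic is indeed Euler--Mahonian},
Stud. Appl. Math. \textbf{83} (1990), 31--59.

\bibitem{Ful98}
W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, Berlin, 1998.

\bibitem{GV85}
I.~Gessel and G.~Viennot,
\emph{Binomial determinants, paths, and hook length formulae},
Adv. Math. \textbf{58} (1985), 300--321.

\bibitem{Har77}
R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics, vol.~52,
Springer, New York, 1977.

\bibitem{IW53}
E.~\.In\"on\"u and E.~P. Wigner,
\emph{On the contraction of groups and their representations},
Proc. Nat. Acad. Sci. U.S.A. \textbf{39} (1953), 510--524.

\bibitem{Kaz87}
B.~Ya. Kazarnovskii, \emph{Newton polyhedra and the Bezout formula for matrix-valued
functions of finite-dimensional representations},
Funct. Anal. Appl. \textbf{21} (1987), 319--321.

\bibitem{Mel00}
A.~Melnikov, \emph{$B$-orbits in solutions to the equation $X^2=0$ in triangular
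matrices}, J. Algebra \textbf{223} (2000), 101--108.

\bibitem{RTV97}
F.~Ronga, A.~Tognoli and T.~Vust,
\emph{The number of conics tangent to five given conics: the real case},
Rev. Mat. Univ. Complut. Madrid \textbf{10} (1997), 391--421.

\bibitem{Sot99}
F.~Sottile, \emph{The special Schubert calculus is real},
Electron. Res. Announc. Amer. Math. Soc. \textbf{5} (1999), 35--39.

\bibitem{Sot00}
F.~Sottile, \emph{Some real and unreal enumerative geometry for flag manifolds},
Michigan Math. J. \textbf{48} (2000), 573--592.

\bibitem{Str82}
E.~Strickland, \emph{On the conormal bundle of the determinantal variety},
J. Algebra \textbf{75} (1982), 523--537.

\bibitem{Vak06}
R.~Vakil, \emph{Schubert induction}, Ann. of Math. (2) \textbf{164} (2006), 489--512.

\end{thebibliography}

\end{document}
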